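\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Local limit theorems on linear groups]{Local limit theorems on linear and acylindrically hyperbolic groups \\ and their application to space-time boundaries}
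\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60B15, 60J50. Secondary: 20H20, 20F65, 22E40.}
\keywords{random walks, local limit theorem, higher-rank lattices, ratio limits, space-time boundary, self-avoiding paths}

\begin{document}

\begin{abstract}
We prove that every infinite finitely generated linear group without infinite solvable normal subgroups, and every finitely generated acylindrically hyperbolic group, carries an admissible symmetric finitely supported random walk satisfying the local limit theorem $P^n(x,y)\sim\beta(x^{-1}y)\rho^n n^{-3/2}$. This applies to $\SL_d(\Z)$, to lattices in linear semisimple Lie groups of any rank, and to mapping class groups. In higher rank the exponent differs from that of the ambient Lie group. The result comes from a criterion which involves no curvature: the exponent is $3/2$ on any Cayley graph with small adjacency norm and few self-avoiding paths between two given points. The criterion also covers non-symmetric walks. As an application, we obtain the strong ratio-limit property for these walks, and find a copy of the group, modulo a finite subgroup, in the space-time Martin boundary.
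\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

One of the oldest questions about a random walk on a group asks how likely it is to be back at its starting point after $n$ steps. By the work of Kesten \cite{Kes59}, the exponential rate of this probability detects amenability for symmetric walks. The polynomial correction to the exponential rate is a much finer quantity. It governs several boundaries attached to the walk, and it has been found for only a few classes of non-amenable groups.

Let $\Gamma$ be a finitely generated group and $\mu$ a finitely supported probability measure on $\Gamma$. We call $\mu$ \emph{admissible} if its support generates $\Gamma$ as a semigroup, and \emph{lazy} if $\mu(e)>0$. Write $P^n(x,y):=\mu^{*n}(x^{-1}y)$ and $\rho:=\limsup_n P^n(e,e)^{1/n}$. We say that $(\Gamma,\mu)$ satisfies a \emph{local limit theorem with exponent $\alpha$} if there is $\beta\colon\Gamma\to(0,\infty)$ such that
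\begin{equation}
\label{eq:llt}
    P^n(x,y)\sim\beta(x^{-1}y)\,\rho^n\,n^{-\alpha}\qquad(n\to\infty)
\end{equation}
for all $x,y\in\Gamma$.

For non-amenable groups, such theorems have come from two sources. The first is negative curvature. The exponent is $3/2$ on free groups \cite{GW86,Lal93}, for symmetric walks on non-elementary hyperbolic groups \cite{GL13,Gou14}, and for spectrally non-degenerate symmetric walks on relatively hyperbolic groups \cite{Dus22}. The proofs rest on finite cut sets or on Ancona inequalities, as does the theory for free products \cite[Section 17]{Woe00}. The second source is harmonic analysis. Bougerol \cite{Bou81} treated absolutely continuous measures on semisimple Lie groups. His exponent depends only on the group. It equals $(d^2-1)/2$ for $\SL_d(\R)$, and it is $3/2$ only in rank one. Isotropic walks on affine buildings behave in the same way \cite{CW04,Par07}. Neither approach is available for finitely supported walks on $\SL_3(\Z)$.

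This gap is felt in boundary theory. A walk has the \emph{strong ratio-limit property} (SRLP) if the limits $H(x,y):=\lim_n P^n(x,y)/P^n(e,y)$ exist. SRLP is needed to define the ratio-limit boundary, which was introduced in connection with Toeplitz $C^*$-algebras in \cite{Dor21} and studied in \cite{Woe21,DDG23}. Recently, Dor-On, Gekhtman and Prudnikov \cite{DGP26} identified the minimal part of the space-time Martin boundary, and showed under SRLP that the reduced ratio-limit compactification sits at the top of the full space-time boundary. On non-amenable groups the usual way to verify SRLP is through \eqref{eq:llt}. To the best of our knowledge, the literature contains neither a local limit theorem nor a proof of SRLP for any admissible finitely supported walk on $\SL_3(\Z)$, on any other lattice in $\SL_3(\R)$, or on the mapping class group of a closed surface of genus at least two.

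Our main result provides such walks on all of these groups. Let $S$ be a finite symmetric generating set with $e\notin S$, and let $L\geq2$. We call $\mu$ \emph{$L$-balanced on $S$} if its support is $S\cup\{e\}$, if $\mu(e)\geq1/L$, and if $\mu(s)\leq L\mu(s')$ for all $s,s'\in S$. Simple random walk with holding probability $1/2$ is an example. Balanced measures need not be symmetric.

\medskip
\noindent\textbf{Theorem \ref{t:main}.}
\textit{Let $\Gamma$ be an infinite finitely generated group which is either}
\begin{enumerate}[(a)]
    \item \textit{linear over some field, with no infinite solvable normal subgroup, or}
    \item \textit{acylindrically hyperbolic.}
\end{enumerate}
\textit{Then some admissible lazy symmetric finitely supported measure on $\Gamma$ satisfies a local limit theorem with exponent $3/2$. If $\Gamma$ has no non-trivial finite normal subgroup and $L\geq 2$, then every finite subset of $\Gamma\setminus\{e\}$ lies in a finite symmetric generating set $S$ such that all $L$-balanced measures on $S$ satisfy a local limit theorem with exponent $3/2$.}
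\medskip

By the Borel density theorem, class (a) contains every infinite lattice in a connected linear semisimple Lie group. Thus walks on a higher-rank lattice need not inherit Bougerol's exponent, and on $\SL_3(\Z)$ the rank-one exponent holds on a non-empty open set of measures with a given support. Class (a) also contains the finitely generated Zariski dense subgroups of non-trivial semisimple groups, discrete or not. Class (b) contains the mapping class groups above and the outer automorphism groups of non-abelian free groups of finite rank \cite{Osi16}. We stress that the generating set is chosen. The theorem says nothing about a prescribed one, such as the elementary matrices in $\SL_3(\Z)$. Some choice is unavoidable, since other exponents occur on groups in class (a) (Example \ref{ex:two}).

The analytic half of the proof is a criterion which holds in any group. Call $S$ \emph{$\eps$-sparse} if the adjacency operator of its Cayley graph has norm at most $3\sqrt{|S|}$, and there are at most $(\eps\sqrt{|S|})^n$ self-avoiding paths or cycles of length $n$ with given endpoints (Definition \ref{d:sparse}).

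\medskip
\noindent\textbf{Theorem \ref{t:criterion} + Proposition \ref{p:spectrum}.}
\textit{For every $L\geq2$ there is $\eps>0$ such that every $L$-balanced measure on an $\eps$-sparse generating set satisfies a local limit theorem with exponent $3/2$. If the measure is symmetric, its Markov operator has purely absolutely continuous spectrum.}
\medskip

To prove this, we use the classical determinant formula for loop-erased paths \cite[Chapter 9]{LL10} as a closed equation for the Green function. We take the diagonal value of the resolvent as the independent variable, as in Voiculescu's $R$-transform \cite{Voi86} and in the treatment of free products in \cite[Section 9]{Woe00}. Hadamard's inequality then shows that the equation is a contraction on a disc which extends beyond the point corresponding to the spectral radius.

The geometric half constructs sparse generating sets by adding a large free set to any given generating set. For linear groups we use proximal elements in general position, following Tits \cite{Tit72} and Abels--Margulis--Soifer \cite{AMS95}. For acylindrically hyperbolic groups we use the work of Dahmani--Guirardel--Osin \cite{DGO17}. Our ping-pong condition is related to the conditions of Powers type in \cite{BCH94,Oza25}, but it has to hold for all elements of $\Gamma$ at once. The idea of reaching mean-field behaviour by choosing the Cayley graph is familiar from percolation \cite{PS00,NP12}.

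Finally, we return to the space-time boundary.

\medskip
\noindent\textbf{Corollary \ref{c:spacetime}.}
\textit{Let $\Gamma$ be as in Theorem \ref{t:main}, with no non-trivial finite normal subgroup. The balanced walks constructed there have SRLP and trivial ratio-limit radical. Letting time tend to infinity at a fixed site gives an injection of $\Gamma$ into the non-minimal part of the space-time Martin boundary.}
\medskip

\textbf{Organization.}
Section \ref{s:prelim} collects background on loop erasure, hyperbolically embedded subgroups and absolute values. In Section \ref{s:llt}, we prove the local limit theorem for sparse generating sets. In Section \ref{s:pingpong}, we introduce ping-pong systems and show that they yield sparse generating sets. We construct such systems in acylindrically hyperbolic groups in Section \ref{s:acyl}, and in linear groups in Section \ref{s:linear}. In Section \ref{s:main}, we deduce Theorem \ref{t:main} and its application.

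\section{Preliminaries}
\label{s:prelim}

\subsection{Green functions and loop erasure.}
All generating sets $S$ are finite and symmetric, and do not contain $e$. A \emph{path} of length $|\gamma|=n$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\Gamma$ with $\gamma_{j-1}^{-1}\gamma_j\in S$. It is \emph{self-avoiding} if its vertices are distinct. For $x\neq e$, let $\mathcal P(x)$ be the set of self-avoiding paths from $e$ to $x$. Given $a\colon\Gamma\to[0,\infty)$ supported on $S$, we put $A(x,y):=a(x^{-1}y)$ and $a(\gamma):=\prod_jA(\gamma_{j-1},\gamma_j)$.

\begin{lemma}
\label{l:erasure}
Let $u>0$ satisfy $u\sum_sa(s)<1$, and let $G:=\sum_{n\geq0}u^nA^n$. For $x\neq e$,
\begin{equation*}
    G(e,x)=\sum_{\gamma\in\mathcal P(x)}u^{|\gamma|}a(\gamma)\det\big(G(\gamma_i,\gamma_j)\big)_{0\leq i,j\leq|\gamma|}.
\end{equation*}
\end{lemma}

\begin{proof}
Given a path from $e$ to $x$, let $\gamma_0=e$, let $\gamma_{j+1}$ be the vertex following the last visit to $\gamma_j$, and stop at $x$. This defines $\gamma\in\mathcal P(x)$. The paths which lead to a given $\gamma$ are obtained, each exactly once, by inserting at every $\gamma_j$ a loop avoiding $\gamma_0,\dots,\gamma_{j-1}$. Their total weight is $u^{|\gamma|}a(\gamma)\prod_jG_j(\gamma_j,\gamma_j)$, where $G_j$ is the Green function of paths avoiding $\gamma_0,\dots,\gamma_{j-1}$. Splitting a path at its first visit to $\gamma_j$ gives
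\begin{equation*}
    G_{j+1}(y,z)=G_j(y,z)-\frac{G_j(y,\gamma_j)G_j(\gamma_j,z)}{G_j(\gamma_j,\gamma_j)}.
\end{equation*}
So the numbers $G_j(\gamma_j,\gamma_j)$ are the pivots in Gaussian elimination for the matrix $(G(\gamma_i,\gamma_j))$, and their product is its determinant.
\end{proof}

\subsection{Hyperbolically embedded subgroups.}
Subgroups $H_1,\dots,H_k$ of $\Gamma$ form a \emph{hyperbolically embedded} family if there is $X\subseteq\Gamma$ with two properties. First, the Cayley graph for the alphabet $X\sqcup H_1\sqcup\dots\sqcup H_k$ is connected and hyperbolic. Second, each $H_i$ has finite balls for the metric $\widehat d_i$ given by the shortest length of a path in this graph which uses no $H_i$-labelled edge between vertices of $H_i$. A group is acylindrically hyperbolic if and only if it has a proper infinite hyperbolically embedded subgroup \cite[Theorem 1.2]{Osi16}.

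We say that two distinct edges of a path in this graph are \emph{linked} if they are labelled by letters of the same $H_i$ and their endpoints lie in one left coset of $H_i$. The \emph{size} of an edge labelled by $h\in H_i$ is $\widehat d_i(e,h)$. We will use the following facts.

\begin{theorem}
\label{t:dgo}
Let $\Gamma$ be acylindrically hyperbolic.
\begin{enumerate}[(i)]
    \item $\Gamma$ has a largest finite normal subgroup, and the quotient by it is acylindrically hyperbolic \textup{(\cite[Theorem 6.14]{DGO17}, \cite[Lemma 5.10]{Hul16})}.
    \item If this subgroup is trivial, then for every $k$ there is a basis $a_1,\dots,a_k$ of a free subgroup such that the groups $H_i=\langle a_i\rangle$ form a hyperbolically embedded family \textup{(\cite[Theorem 6.14, Proposition 4.35]{DGO17})}.
    \item For each hyperbolically embedded family there is $C>0$ with the following property. Suppose that a closed path is a concatenation of at most $m$ geodesics, and that certain of them are single edges with labels in $H_1\sqcup\dots\sqcup H_k$ which are linked to no other edge of the path. Then the sizes of these edges sum to at most $Cm$ \textup{(\cite[Proposition 4.14]{DGO17})}.
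\end{enumerate}
\end{theorem}

\subsection{Absolute values.}
By a \emph{place} of a field we mean an absolute value which comes from a discrete valuation or from an embedding into $\C$. The next lemma is due to Guentner, Tessera and Yu \cite{GTY12}. We include the short proof.

\begin{lemma}
\label{l:places}
Let $\mathcal A$ be a finitely generated subring of a finitely generated field $\F$. There is a finite set $\cV_0$ of places with the following property. For every $C>0$ there is a finite set $\cV_1$ of places such that a subset of $\mathcal A$ is finite whenever it is bounded by $C$ at the places of $\cV_0$ and bounded at the places of $\cV_1$.
\end{lemma}

\begin{proof}
The field $\F$ is a finite separable extension of the fraction field $\F_0$ of a polynomial ring $\mathcal O$ over $\Z$ or over a finite prime field. Fix a basis $(b_j)$ of $\F$ over $\F_0$ containing $1$, with trace-dual basis $(b_j^*)$. For some non-zero $f\in\mathcal O$ we have $\mathcal A\subseteq\sum_j\mathcal O[1/f]b_j$. The coordinates $\operatorname{Tr}(xb_j^*)$ of $x$ are bounded at a place of $\F_0$ in terms of the values of $x$ at its finitely many extensions. So we may assume that $\F=\F_0$ and $\mathcal A=\mathcal O[1/f]$.

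Let $\cV_0$ consist of the places given by the irreducible factors of $f$ and, if there are variables, by the total degree. An element bounded by $C$ at these places is of the form $Q/f^m$ with $Q\in\mathcal O$ of degree at most $m'$, where $m$ and $m'$ depend only on $C$. In positive characteristic there are finitely many such $Q$. In characteristic zero, choose finitely many complex points, each with algebraically independent coordinates, which determine complex polynomials of degree at most $m'$. Evaluation at these points defines $\cV_1$. Bounds at these places bound the integer coefficients of $Q$.
\end{proof}

\section{The local limit theorem for sparse generating sets}
\label{s:llt}

\begin{definition}
\label{d:sparse}
A word $w_1\cdots w_n$ over $S$ is \emph{simple} if $w_{i+1}\neq w_i^{-1}$ for all $i$, and no proper non-empty subword $w_i\cdots w_j$ represents $e$. Let $W_n(x)$ be the number of simple words of length $n$ representing $x$, and let $q:=|S|$. We say that $S$ is \emph{$\eps$-sparse} if the operator $A_S(x,y):=\mathbf 1_S(x^{-1}y)$ on $\ell^2(\Gamma)$ has norm at most $3\sqrt q$, and
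\begin{equation*}
    W_n(x)\leq(\eps\sqrt q)^n\qquad\text{for all }n\geq1\text{ and }x\in\Gamma.
\end{equation*}
\end{definition}

For $x\neq e$, the simple words representing $x$ correspond to the paths in $\mathcal P(x)$. Taking $n=1$ shows that an $\eps$-sparse set has $q\geq\eps^{-2}$.

\medskip
\textbf{Standing assumptions.}
In this section $S$ is $\eps$-sparse and $\mu$ is $L$-balanced on $S$. We put
\begin{equation*}
    \sigma:=\Big(\sum_{s\in S}\mu(s)\mu(s^{-1})\Big)^{1/2},\qquad a:=\frac{\mu\mathbf 1_S}{\sigma},\qquad b:=\frac{\mu(e)}{\sigma},
\end{equation*}
so that $P=\sigma(b+A)$. Since $q(\min_S\mu)^2\leq\sigma^2\leq\max_S\mu\leq L/q$, we have
\begin{equation}
\label{eq:weights}
    \sum_{s\in S}a(s)a(s^{-1})=1,\qquad a(s)\leq\frac L{\sqrt q},\qquad b\geq\frac1{\eps L^{3/2}}.
\end{equation}
Let $\delta:=\sum_{n\geq1}(8L\sqrt{3\eps})^n$. We take $\eps$ so small in terms of $L$ that $b\geq3$, that $\delta\leq1/9$, and that $\delta$ is below the finitely many absolute constants needed in the proofs. The constants in $O(\cdot)$ are absolute.

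\medskip
Let $\mathcal B$ be the space of functions $F\colon\Gamma\to\C$ with $F(e)=0$ and
\begin{equation*}
    \|F\|:=\sup_Y\Big(\frac1{|Y|}\sum_{y,z\in Y}|F(y^{-1}z)|^2\Big)^{1/2}<\infty,
\end{equation*}
where $Y$ ranges over non-empty finite subsets of $\Gamma$. Taking $Y=\{e,x\}$ gives $|F(x)|\leq\sqrt2\|F\|$, and it follows that $\mathcal B$ is a Banach space. The norm is monotone in $|F|$ and is dominated by the $\ell^1$-norm. For a self-avoiding path $\gamma$ and $F\in\mathcal B$, set
\begin{equation*}
    \Delta_\gamma(F):=\det\big(\mathbf 1_{i=j}+F(\gamma_i^{-1}\gamma_j)\big)_{0\leq i,j\leq|\gamma|}.
\end{equation*}
For $t\in\C$ we define $\mathcal T_t(F)(e):=0$ and
\begin{equation*}
    \mathcal T_t(F)(x):=\sum_{\gamma\in\mathcal P(x)}t^{|\gamma|}a(\gamma)\Delta_\gamma(F)\qquad(x\neq e).
\end{equation*}

\begin{lemma}
\label{l:fixed}
For $|t|<4$, the map $\mathcal T_t$ has a unique fixed point $F_t$ with $\|F_t\|\leq1/2$. It satisfies $\|F_t\|\leq\delta$, depends holomorphically on $t$, and is real for real $t$.
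\end{lemma}

\begin{proof}
Let $\|F\|\leq1$, and let $\gamma$ be self-avoiding of length $n\geq1$. By Hadamard's inequality and the inequality of arithmetic and geometric means,
\begin{equation}
\label{eq:hadamard}
    |\Delta_\gamma(F)|\leq\prod_{i=0}^n\Big(1+\sum_{j=0}^n|F(\gamma_i^{-1}\gamma_j)|^2\Big)^{1/2}\leq(1+\|F\|^2)^{(n+1)/2}\leq2^n.
\end{equation}
For every finite set $Y$, sparseness gives
\begin{equation*}
    \sum_{y,z\in Y}W_n(y^{-1}z)^2\leq(\eps\sqrt q)^n\langle A_S^n\mathbf 1_Y,\mathbf 1_Y\rangle\leq(3\eps q)^n|Y|.
\end{equation*}
The contribution of paths of length $n$ to $\mathcal T_t(F)$ is bounded pointwise by $(8L/\sqrt q)^nW_n$, so its norm is at most $(8L\sqrt{3\eps})^n$. This contribution is a polynomial in $t$ and finitely many values of $F$. Hence $(t,F)\mapsto\mathcal T_t(F)$ is holomorphic, with norm at most $\delta$, for $|t|<4$ and $\|F\|<1$.

By Cauchy's estimate, its derivative in $F$ has norm at most $2\delta$ on the closed ball of radius $1/2$. So $\mathcal T_t$ is a contraction of this ball into itself. Its fixed point is the limit of the iterates of $0$, uniformly in $t$, which gives the remaining assertions.
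\end{proof}

For $0<|t|<4$ and $x\in\Gamma$ we now put
\begin{equation*}
    Z(t):=\frac1t+\sum_{s\in S}a(s^{-1})F_t(s),\qquad\psi_x(t):=t\big(\mathbf 1_{x=e}+F_t(x)\big).
\end{equation*}

\begin{lemma}
\label{l:joukowski}
We have $Z(t)=t^{-1}+t+\mathcal E(t)$, where $\mathcal E$ is holomorphic on $|t|<4$, real on the real axis, and bounded by $\delta$.
\end{lemma}

\begin{proof}
Substitute $F_t=\mathcal T_t(F_t)$ into the sum defining $Z$. The paths of length one contribute
\begin{equation*}
    t\sum_{s\in S}a(s)a(s^{-1})\big(1-F_t(s)F_t(s^{-1})\big),
\end{equation*}
which differs from $t$ by at most $8\delta^2$. A path in $\mathcal P(s)$ of length $n\geq2$, followed by the letter $s^{-1}$, gives a simple word of length $n+1$ representing $e$, and this word determines the path. By \eqref{eq:weights} and \eqref{eq:hadamard}, these paths contribute at most $\sum_{n\geq2}8^n(L\eps)^{n+1}\leq\delta^2$. So $|\mathcal E|\leq9\delta^2\leq\delta$.
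\end{proof}

\begin{lemma}
\label{l:integral}
For small $t\neq0$ we have $(Z(t)-A)^{-1}(e,x)=\psi_x(t)$. For $0<\tau<4$ and $n\geq0$,
\begin{equation}
\label{eq:integral}
    P^n(e,x)=\frac{\sigma^n}{2\pi i(n+1)}\oint_{|t|=\tau}\big(b+Z(t)\big)^{n+1}\psi_x'(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For small $u>0$, let $G$ be as in Lemma \ref{l:erasure}. Put $g:=G(e,e)$, $t:=ug$, and $F(x):=G(e,x)/g$ for $x\neq e$. The determinant in that lemma equals $g^{|\gamma|+1}\Delta_\gamma(F)$, so $F=\mathcal T_t(F)$. The $\ell^1$-norm of $F$ tends to $0$ with $u$, and hence $F=F_t$. Therefore
\begin{equation*}
    g=1+u\sum_{s\in S}G(e,s)a(s^{-1})=tZ(t).
\end{equation*}
Thus $Z(t)=1/u$ and $(Z(t)-A)^{-1}(e,x)=uG(e,x)=\psi_x(t)$. This proves the first assertion for small $t>0$, and then for small complex $t\neq 0$ by analytic continuation.

The map $Z$ sends a small positively oriented circle around $0$ to a large curve with winding number $-1$ around the spectrum of $A$. By the holomorphic functional calculus,
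\begin{equation*}
    (b+A)^n(e,x)=-\frac1{2\pi i}\oint\big(b+Z(t)\big)^n\psi_x(t)Z'(t)\,dt.
\end{equation*}
Integrating by parts and enlarging the circle gives \eqref{eq:integral}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{t:criterion}
For every $L\geq2$ there is $\eps>0$ such that every $L$-balanced measure on an $\eps$-sparse generating set satisfies \eqref{eq:llt} with $\alpha=3/2$. Moreover, $\beta(x)<\beta(e)$ for all $x\neq e$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:joukowski} and Cauchy's estimates, the real function $Z'$ equals $1-t^{-2}+O(\delta)$ on $[1/2,2]$. So it has a zero $\tau=1+O(\delta)$, and $Z''(\tau)=2+O(\delta)>0$. Put
\begin{equation*}
    h(\xi):=b+Z(\tau e^{i\xi}),\qquad\Lambda:=h(0)=b+2+O(\delta).
\end{equation*}
The function $h(\xi)-2\cos\xi$ has derivative $0$ at $\xi=0$, and its second derivative is $O(\delta)$ on $\R$. Hence
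\begin{equation*}
    h(\xi)=\Lambda-(2-2\cos\xi)+O(\delta\xi^2).
\end{equation*}
Since $\Lambda>4$ and $2-2\cos\xi\geq4\xi^2/\pi^2$ on $[-\pi,\pi]$, we obtain $|h(\xi)|\leq\Lambda-\xi^2/4$ on this interval. Also, $h''(0)=-\tau^2Z''(\tau)$.

Use this $\tau$ in \eqref{eq:integral}, and substitute $t=\tau e^{iy/\sqrt n}$ with $|y|\leq\pi\sqrt n$. The functions $(h(y/\sqrt n)/\Lambda)^{n+1}$ are dominated by $\exp(-y^2/(4\Lambda))$ and converge to $\exp(-\tau^2Z''(\tau)y^2/(2\Lambda))$. By dominated convergence,
\begin{equation*}
    n^{3/2}(\sigma\Lambda)^{-n}P^n(e,x)\underset{n\to\infty}{\longrightarrow}\beta(x):=\frac{\Lambda^{3/2}}{\sqrt{2\pi Z''(\tau)}}\,\psi_x'(\tau).
\end{equation*}
As $\psi_e'=1$, we have $\beta(e)>0$, and so $\rho=\sigma\Lambda$. The inequality $P^{n+m}(e,x)\geq P^n(e,e)P^m(e,x)$ then gives $\beta(x)>0$ for all $x$. Finally, for $x\neq e$ we have $|\psi_x|\leq4\sqrt2\,\delta$ on the disc $|t|<4$, so $\psi_x'(\tau)=O(\delta)<1$.
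\end{proof}

\begin{proposition}
\label{p:spectrum}
If the measure in Theorem \ref{t:criterion} is symmetric, then $P$ has purely absolutely continuous spectrum on $\ell^2(\Gamma)$.
\end{proposition}

\begin{proof}
The operator $A$ is self-adjoint, so $m(z):=(z-A)^{-1}(e,e)$ has negative imaginary part on the upper half-plane. By Lemma \ref{l:integral}, $Z(m(z))=z$ for large $z$. This identity persists on the component of $\{z:\im z>0,\ |m(z)|<2\}$ which contains all large $z$. If this component were not the whole half-plane, we would find $z=Z(t)$ with $\im z>0$, $|t|=2$ and $\im t<0$. But $\mathcal E$ is real on the real axis and $\mathcal E'=O(\delta)$ on $|t|\leq2$, so
\begin{equation*}
    \im Z(t)=\tfrac34\im t+O(\delta|\im t|)<0,
\end{equation*}
a contradiction. Thus $|m|<2$, and the spectral measure of $A$ at $\mathbf 1_e$ has a bounded density. By translation invariance, the same holds at each vector $\mathbf 1_x$.
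\end{proof}

\section{Ping-pong systems}
\label{s:pingpong}

We look for a large free set $\Sigma$ such that inserting an arbitrary $g\in\Gamma$ between two letters disturbs ping-pong for only boundedly many letters. In higher rank there is an exception, since the two outer letters of $sgs^{-1}$ may partly cancel in one representation for every $s$. We therefore allow several ping-pong tables, which we call tests.

\begin{definition}
\label{d:system}
An \emph{$(r,M)$-system of rank $k$} in $\Gamma$ consists of
\begin{itemize}
    \item a set $\Sigma=\{s_{\pm1},\dots,s_{\pm k}\}$ of $2k$ distinct elements of $\Gamma$ with $s_{-i}=s_i^{-1}$;
    \item a $\Gamma$-set $\cN$ of $r\geq1$ \emph{tests}, and a subset $B_\nu\subseteq\Gamma$ for each $\nu\in\cN$;
    \item a set $E(g)\subseteq\Sigma$ for each $g\in\Gamma$, with $|E(g)|\leq M$ and $E(e)=\emptyset$.
\end{itemize}
A triple $(s,g,s')\in\Sigma\times\Gamma\times\Sigma$ is \emph{$\nu$-good} if $s,s'\notin E(g)$ and, in case $s'=s^{-1}$, also $g\notin B_\nu$. Put $B:=\bigcap_\nu B_\nu$. We require the following.
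\begin{enumerate}
    \item[(P1)] Let $x=t_1g_1t_2\cdots g_{m-1}t_m$ with $m\geq1$, $t_j\in\Sigma$ and $g_j\in\Gamma$. Let $\nu\in\cN$ and $\nu_j:=(t_{j+1}g_{j+1}\cdots t_m)\nu$. If $(t_j,g_j,t_{j+1})$ is $\nu_j$-good for every $j<m$, then $t_1\in E(x)$.
    \item[(P2)] If $g\neq e$, $s\in\Sigma$, and both $g$ and $sgs^{-1}$ lie in $B$, then $s\in E(g)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{l:count}
Let $S_0$ be a generating set, and let $S:=S_0\cup\Sigma$ for an $(r,M)$-system. Put $q:=|S|$, $M_0:=\max(M,|S_0|)$ and $\kappa:=1/(100r)$. Then for all $n\geq1$ and $x\in\Gamma$,
\begin{equation*}
    W_n(x)\leq(49^rM_0)^n\,q^{(1-\kappa)n/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w_1\cdots w_n$ be a simple word representing $x$.

\emph{Step 1: encoding the word.} Fix a test $\nu$. We read the word from left to right, and each position read is either hidden or exposed. Two consecutive hidden positions $i<j$ form a \emph{junction} $(w_i,g_{ij},w_j)$, where $g_{ij}:=w_{i+1}\cdots w_{j-1}$. We call the junction good if it is $(w_j\cdots w_n\nu)$-good.

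When a position is read, we expose it if its letter is not in $\Sigma$, and hide it otherwise. Before reading on, and for as long as the last junction $(w_i,g_{ij},w_j)$ exists and is not good, we perform the first applicable move below.
\begin{enumerate}[(i)]
    \item If $w_i\in E(g_{ij})$, expose $i$.
    \item If $w_j\in E(g_{ij})$, expose $j$.
    \item Otherwise $w_j=w_i^{-1}$ and $g_{ij}\in B_{w_j\cdots w_n\nu}$. Expose both positions, and call $(i,j)$ a \emph{pair}.
\end{enumerate}
At all times, every junction except possibly the last is good. So all junctions are good at the end. If hidden positions remain, let $i$ be the first and $j$ the last of them. By (P1), we have $w_i\in E(w_i\cdots w_j)$. We expose $i$ and repeat this until nothing is hidden.

Let $\pi_\nu$ be the set of pairs. When a pair $(i,j)$ is formed, the whole interval $[i,j]$ is exposed afterwards. So the intervals spanned by two pairs are nested or disjoint.

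The procedure is a sequence of at most $2n$ instructions of six kinds: two ways of reading, the three moves, and the final exposures. We call this sequence the \emph{$\nu$-record} of the word. There are at most $7^{2n}$ records. A record determines $\pi_\nu$ and the order in which positions are exposed.

Given $x$ and the $\nu$-record, we can reconstruct the word in that order. In moves (i) and (ii), the element $g_{ij}$ is a product of letters exposed earlier. In a final exposure, $w_i\cdots w_j$ is determined by $x$ and letters exposed earlier. So each position exposed alone has at most $M_0$ possible letters, and each pair has at most $q$. Therefore
\begin{equation}
\label{eq:onerecord}
    \text{at most }M_0^n\,q^{|\pi_\nu|}\text{ of our words have a given }\nu\text{-record.}
\end{equation}

\emph{Step 2: few pairs are common to all tests.} Let $\pi:=\bigcap_\nu\pi_\nu$. We claim that $|\pi|\leq2n/5$. Let $(i,j)\in\pi$. As $\nu$ runs over $\cN$, so does $w_j\cdots w_n\nu$, and hence $g_{ij}\in B$. Since the word is simple, $j>i+1$ and $g_{ij}\neq e$. Since move (i) did not apply, $w_i\notin E(g_{ij})$. By (P2), $w_ig_{ij}w_i^{-1}\notin B$, and so $(i-1,j+1)\notin\pi$.

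Consider the forest, ordered by nesting, whose nodes are the pairs in $\pi$ and the $\ell:=n-2|\pi|$ remaining positions. Its leaves are exactly these $\ell$ positions. By the previous paragraph, if a pair has only one child, then this child is a leaf. So at most $\ell$ pairs have one child, and at most $\ell$ have two or more. This gives $|\pi|\leq2\ell$, which is the claim.

\emph{Step 3: counting.} Fix the records of our word for all $r$ tests. There are at most $49^{rn}$ possibilities, so it suffices to show that at most $M_0^nq^{(1-\kappa)n/2}$ words share these records. If $|\pi_\nu|\leq(1-\kappa)n/2$ for some $\nu$, this follows from \eqref{eq:onerecord}.

Otherwise each $\pi_\nu$ leaves fewer than $\kappa n$ positions unpaired. Fix $\nu$. By Step 2 we have $|\pi_\nu\setminus\pi|\geq n/20$, so there is a test $\nu'$ with $|\pi_\nu\setminus\pi_{\nu'}|\geq n/(20r)=5\kappa n$. Consider the graph on $\{1,\dots,n\}$ with edge set $\pi_\nu\cup\pi_{\nu'}$. At most $2\kappa n$ of its components contain a position which is unpaired for $\nu$ or for $\nu'$. Every other component is either a single edge of $\pi_\nu\cap\pi_{\nu'}$, or an alternating cycle containing at least two edges of $\pi_\nu\setminus\pi_{\nu'}$. So the number of components is at most
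\begin{equation*}
    2\kappa n+|\pi_\nu|-\tfrac12|\pi_\nu\setminus\pi_{\nu'}|\leq2\kappa n+\tfrac12n-\tfrac52\kappa n=\tfrac12(1-\kappa)n.
\end{equation*}
The letters at the two ends of an edge are mutually inverse. Hence one letter from each component determines the word, and there are at most $q^{(1-\kappa)n/2}$ words.
\end{proof}

\begin{theorem}
\label{t:sparse}
Suppose that, for some fixed $r$ and $M$, the group $\Gamma$ has $(r,M)$-systems of arbitrarily large rank. Then for every $\eps>0$, each generating set $S_0$ is contained in an $\eps$-sparse generating set.
\end{theorem}

\begin{proof}
Let $S:=S_0\cup\Sigma$ for a system of rank $k$, so that $q\geq2k$. For large $k$, Lemma \ref{l:count} gives the required bound on $W_n$. By (P1) with all $g_j=e$, the product $x$ of a non-empty reduced word over $\Sigma$ has $E(x)\neq\emptyset$, so $x\neq e$. Thus $s_1,\dots,s_k$ freely generate a free group. Kesten's computation \cite{Kes59} gives $\|A_S\|\leq2\sqrt{2k-1}+|S_0|$, which is at most $3\sqrt q$ for large $k$.
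\end{proof}

\section{Ping-pong systems in acylindrically hyperbolic groups}
\label{s:acyl}

\begin{proposition}
\label{p:acyl}
An acylindrically hyperbolic group with no non-trivial finite normal subgroup has $(1,4)$-systems of every rank.
\end{proposition}

\begin{proof}
Take $H_i=\langle a_i\rangle$ and $C$ from Theorem \ref{t:dgo}. Choose $N$ so that $\widehat d_i(e,a_i^p)>4C$ for all $i$ and all $|p|\geq N$, and let $s_{\pm i}:=a_i^{\pm N}$. We use a single test with $B=\{e\}$, so (P2) is vacuous. For each $g$, fix a geodesic word $[g]$ in the alphabet $X\sqcup H_1\sqcup\dots\sqcup H_k$, with $[e]$ empty. Let $E(g)$ consist of those $s_{\pm i}$ for which the first or the last letter of $[g]$ represents an element of $H_i$. The groups $H_i$ intersect trivially, so $|E(g)|\leq4$.

Suppose that $x=t_1g_1\cdots g_{m-1}t_m$ violates (P1), and consider a closed path labelled
\begin{equation*}
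    [x]^{-1}\,t_1\,[g_1]\,t_2\cdots[g_{m-1}]\,t_m.
\end{equation*}
Subpaths and adjacency refer to this linear order. We call the subpaths labelled by bracketed words \emph{sides}. Replace each maximal run of equal letters $t_j$, separated by empty sides, by one edge labelled by their product, and call the resulting edges \emph{marked}. Every marked edge has size greater than $4C$. Since the triples are good and $t_1\notin E(x)$, the following holds.
\begin{enumerate}
    \item[$(*)$] Adjacent marked edges have labels in different subgroups. A side adjacent to a marked $H_i$-edge neither begins nor ends with a letter representing an element of $H_i$.
\end{enumerate}

Let $l\geq1$ be the number of marked edges. If none of them were linked to another edge, Theorem \ref{t:dgo}(iii) would give $4Cl<2Cl$. So there is a subpath $f_1pf_2$ in which $f_1$ and $f_2$ are linked $H_i$-edges, at least one of them marked. Choose it with $p$ as short as possible.

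Suppose that $p$ contains $l'\geq1$ marked edges. Close $p$ by an $H_i$-edge, unless it is already closed. By minimality, the marked edges of $p$ are linked neither to other edges of $p$ nor to $f_1$. Hence they are not linked to the closing edge either. Theorem \ref{t:dgo}(iii) gives $4Cl'<C(2l'+2)$, which is false.

So $p$ contains no marked edge. Assume that $f_1$ is marked, the other case being symmetric. Then $p$ is an initial segment of the side following $f_1$. If $f_2$ belongs to this side, then the end of $f_2$ is within distance one of the start of the side. As the side is geodesic, $f_2$ is its first edge, contrary to $(*)$. Otherwise $f_2$ is the next marked edge, and the whole side represents an element of $H_i$. The side is then empty or consists of a single letter representing an element of $H_i$, again contrary to $(*)$.
\end{proof}

\section{Ping-pong systems in linear groups}
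\label{s:linear}

We identify a semisimple group $\bG$ of adjoint type with the identity component of its group $\Aut(\bG)$ of algebraic automorphisms.

\begin{lemma}
\label{l:reduction}
Let $\Gamma$ be an infinite linear group with no infinite solvable normal subgroup. There are a non-trivial connected semisimple adjoint group $\bG$ over an algebraically closed field and a homomorphism $\Gamma\to\Aut(\bG)$ with finite kernel, whose image meets $\bG$ in a Zariski dense subgroup and has no non-trivial finite normal subgroup.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the identity component of the Zariski closure of $\Gamma$, and let $\bG$ be the adjoint group of the quotient of $\mathbf H$ by its radical. Then $\Gamma$ acts on $\bG$ by conjugation, and the image of $\Gamma\cap\mathbf H$ is dense in $\bG$. The kernel meets $\mathbf H$ in a solvable normal subgroup of $\Gamma$, which has finite index in the kernel. So the kernel is finite, and $\bG$ is non-trivial. A finite normal subgroup of the image centralizes a subgroup of finite index. It therefore fixes a dense subset of $\bG$ pointwise, and is trivial.
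\end{proof}

\textbf{Standing assumptions.}
For the rest of this section, $\Gamma\leq\Aut(\bG)$ is a finitely generated image as in Lemma \ref{l:reduction}, and $\Gamma^\circ:=\Gamma\cap\bG$. Since $\bG^p$ is irreducible, any finitely many non-empty Zariski open subsets of $\bG^p$ have a common point in $(\Gamma^\circ)^p$.

Fix $m_0\geq1$ such that $m_0$ times every fundamental weight lies in the root lattice. For each simple root $\alpha$, let $V_\alpha$ be the irreducible representation of $\bG$ whose highest weight $\omega_\alpha$ is $m_0$ times the fundamental weight of $\alpha$. It has dimension at least two. The weight $\omega_\alpha$ has multiplicity one, and every other weight is obtained from $\omega_\alpha-\alpha$ by subtracting a non-negative combination of simple roots. Diagram automorphisms permute these representations, with intertwiners normalized on highest weight vectors. So $\Aut(\bG)$ acts linearly on $\bigoplus_\alpha V_\alpha$, permuting the summands. We fix bases of weight vectors and a finitely generated field $\F$ over which $\bG$ is split and all of these data, including the elements of $\Gamma$, are defined. We extend each place of $\F$ to the algebraic closure $\overline\F$.

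Let $\nu=(\alpha,v)$ consist of a simple root and a place. We write $V_\nu$ for $V_\alpha$ over $\overline\F$, and $d_\nu$ for its dimension. The norm of a vector, covector or matrix is the largest $v$-absolute value of its entries. An element $g\in\Gamma$ sends $\nu$ to $g\nu:=(g\alpha,v)$ and gives an isomorphism $g_\nu\colon V_\nu\to V_{g\nu}$. We measure how far this map is from having rank one by
\begin{equation*}
    \theta_\nu(g):=\frac{\|\wedge^2g_\nu\|}{\|g_\nu\|^2}\in(0,2].
\end{equation*}
Call $\nu$ \emph{contracting} if $\inf_{g\in\Gamma}\theta_\nu(g)=0$. For fixed $h$, the ratios $\theta_\nu(hg)/\theta_\nu(g)$ and $\theta_\nu(gh)/\theta_{h\nu}(g)$ are bounded above and away from zero. So the infimum may be taken over $\Gamma^\circ$, and the set of contracting pairs is $\Gamma$-invariant.

\begin{lemma}
\label{l:tests}
There is a finite non-empty $\Gamma$-invariant set $\cN$ of contracting pairs such that the sets $B(\eta):=\{g\in\Gamma:\theta_\nu(g)\geq\eta\text{ for all }\nu\in\cN\}$ have the following properties.
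\begin{enumerate}[(i)]
    \item For each $\eta>0$, the matrices $g_\nu$ and $g_\nu^{-1}$ are bounded for $g\in B(\eta)$ and $\nu\in\cN$.
    \item The set $B(1/2)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a place $v$. Suppose that $Y\subseteq\Gamma$ is a set on which $\theta_\nu$ is bounded away from zero for all contracting $\nu=(\alpha,v)$. By definition, the same then holds for all $\nu=(\alpha,v)$. We claim that every regular function on $\Aut(\bG)$ is $v$-bounded on $Y$.

We use the Cartan decomposition over $\C$, or over the completion of $\F$ at a discrete place \cite[Section 4.4]{BT72}. It writes each $g\in Y$ as $g=k_1zk_2$, where $k_1$ and $k_2$ lie in a fixed bounded set, and $z$ lies in the split maximal torus and satisfies $|\alpha(z)|\geq1$ for all simple roots. By the description of the weights, on $V_\alpha$ we have $\|z\|=|\omega_\alpha(z)|$ and $\|\wedge^2z\|\leq|\omega_\alpha(z)|^2|\alpha(z)|^{-1}$. So $\theta_{(\alpha,v)}(g)\leq C|\alpha(z)|^{-1}$, and all the $|\alpha(z)|$ are bounded. The simple roots generate the character group of the torus, which proves the claim.

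Fix a faithful algebraic representation of $\Aut(\bG)$ over $\F$, and apply Lemma \ref{l:places} to the ring generated by the matrix entries of $\Gamma$. By the claim, the elements with $\theta_\nu\geq1/2$ for all contracting $\nu$ over $\cV_0$ have entries bounded by some $C$ at the places of $\cV_0$. Take $\cV_1$ for this $C$, and let $\cN$ be the set of contracting pairs over $\cV_0\cup\cV_1$. The claim gives (i), and together with Lemma \ref{l:places} it gives (ii). Since $\Gamma$ is infinite, (ii) shows that $\cN\neq\emptyset$.
\end{proof}

We fix such a set $\cN$, and put $d:=\max_{\nu\in\cN}d_\nu$. A matrix is \emph{proximal} if it has only one eigenvalue of largest absolute value, counted with algebraic multiplicity. The next lemma is a variant of an argument from \cite{AMS95} which does not need local compactness.

\begin{lemma}
\label{l:proximal}
There is $\gamma\in\Gamma^\circ$ such that $\gamma_\nu$ and $\gamma_\nu^{-1}$ are proximal for every $\nu\in\cN$.
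\end{lemma}

\begin{proof}
By Burnside's theorem, $\bG$ spans each $\End(V_\nu)$. Let $p:=2d^2|\cN|$. We can therefore choose $h_1,\dots,h_p\in\Gamma^\circ$ so that, for each $\nu$, any $d_\nu^2$ of them form a basis of $\End(V_\nu)$, and likewise for their inverses. Express the matrix units in each of these bases. This yields $c>0$ such that, for any $D,D'\in\End(V_\nu)$ and either sign, each of the inequalities
\begin{equation*}
    \|Dh_j^{\pm1}D'\|\geq c\|D\|\|D'\|,\qquad|\tr(h_j^{\pm1}D)|\geq c\|D\|
\end{equation*}
fails for fewer than $d_\nu^2$ indices $j$.

By the first inequality, there is $C$ such that for any $g,g'\in\Gamma^\circ$, some index $j$ satisfies
\begin{equation*}
    \theta_\nu\big((gh_jg')^{\pm1}\big)\leq C\,\theta_\nu(g^{\pm1})\,\theta_\nu(g'^{\pm1})
\end{equation*}
for all $\nu$ and both signs. Each of the $2|\cN|$ functions $g\mapsto\theta_\nu(g^{\pm1})$ on $\Gamma^\circ$ is bounded and has infimum zero. Combining in this way one element for each function, we find $g\in\Gamma^\circ$ at which all of them are as small as we wish.

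By the second inequality, some $\gamma=h_jg$ satisfies $|\tr(\gamma_\nu^{\pm1})|\geq c\|g_\nu^{\pm1}\|$ for all $\nu$ and both signs. Let $\lambda_1,\lambda_2$ be the two eigenvalues of $\gamma_\nu^{\pm1}$ of largest absolute value, in decreasing order. Then $|\lambda_1|\geq c\|g_\nu^{\pm1}\|/d$ and $|\lambda_1\lambda_2|\leq C'\|\wedge^2g_\nu^{\pm1}\|$, with $C'$ independent of $g$. So $|\lambda_2|<|\lambda_1|$ once $\theta_\nu(g^{\pm1})$ is small enough.
\end{proof}

Fix such a $\gamma$. After rescaling, $\gamma_\nu^{\pm N}$ converges as $N\to\infty$ to a rank one operator $u_\nu^\pm\otimes f_\nu^\pm$, where $u_\nu^\pm\in V_\nu$ and $f_\nu^\pm\in V_\nu^*$. Let $k\geq d^2$ and $I:=\{\pm1,\dots,\pm k\}$. Given $(c_i)_{i\in I}$ in $\Gamma^\circ$, we put
\begin{equation*}
    s_i:=c_i\gamma^{\pm N}c_{-i}^{-1},\qquad u_{i,\nu}:=c_iu_\nu^\pm,\qquad f_{i,\nu}:=f_\nu^\pm c_{-i}^{-1},
\end{equation*}
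where $\pm$ is the sign of $i$. Then $s_{-i}=s_i^{-1}$, and a scalar multiple $\widehat s_{i,\nu}$ of $(s_i)_\nu$ converges to $u_{i,\nu}\otimes f_{i,\nu}$ as $N\to\infty$.

\begin{lemma}
\label{l:general}
The elements $c_i$ can be chosen so that the following hold whenever $\nu,\nu'\in\cN$ lie in one $\Gamma$-orbit.
\begin{enumerate}
    \item[\textup{(G1)}] Any $d_\nu$ of the $u_{i,\nu}$ are linearly independent, and so are any $d_\nu$ of the $f_{i,\nu}$.
    \item[\textup{(G2)}] $f_{i,\nu}(u_{j,\nu})\neq0$ for $j\neq-i$.
    \item[\textup{(G3)}] Given $d_\nu^2$ pairs $(i,j)$ such that all the $2d_\nu^2$ indices $-i,j$ are distinct, the forms $D\mapsto f_{i,\nu'}(Du_{j,\nu})$ are a basis of $\Hom(V_\nu,V_{\nu'})^*$.
    \item[\textup{(G4)}] If $\nu\neq\nu'$, and $D\in\Hom(V_\nu,V_{\nu'})$ satisfies $(f_{i,\nu'}D)\wedge f_{i,\nu}=0$ for $d_\nu^2$ indices $i$ of the same sign, then $D=0$.
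\end{enumerate}
\end{lemma}

\begin{proof}
These are finitely many Zariski open conditions on $(c_i)\in\bG^{2k}$, so it suffices to satisfy each one separately. By irreducibility, the orbit of a non-zero vector spans $V_\nu$, and the orbit of a non-zero covector spans $V_{\nu'}^*$. The tensor products of elements of the two orbits then span $V_\nu\otimes V_{\nu'}^*$. This settles (G1), (G2) and (G3).

For (G4), fix the sign and write $f=f_\nu^\pm$ and $f'=f_{\nu'}^\pm$. It is enough to show that $D=0$ whenever $(f'cD)\wedge fc=0$ for all $c\in\bG$. Indeed, we can then choose $d_\nu^2$ values of $c$ successively, each lowering the dimension of the space of solutions until it is zero.

Take a maximal torus containing the semisimple part $\gamma_s$ of $\gamma$. By proximality, $f$ spans the weight space of the unique weight $\chi$ of $V_\nu^*$ which maximizes $\log|\chi(\gamma_s^{\mp1})|$. This weight is a vertex of the weight polytope, so it is conjugate to the highest weight. Hence the stabilizer $Q$ of the line through $f$ is a maximal parabolic subgroup. The same holds for the stabilizer $Q'$ of the line through $f'$. The pairs $\nu$ and $\nu'$ have different simple roots, so $Q$ and $Q'$ have different types, and $Q'\not\subseteq Q$. If $D\neq0$, choose $c$ with $f'cD\neq0$. For $z\in Q'$, the covector $f'zcD$ is a non-zero multiple of $f'cD$. So $fzc$ and $fc$ are proportional, and $z\in Q$. This contradicts $Q'\not\subseteq Q$.
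\end{proof}

We arrive at the main result of this section.

\begin{proposition}
\label{p:linear}
Let $r:=|\cN|$ and $M:=r(4d^2+2d+1)+2d^2$. Then $\Gamma$ has $(r,M)$-systems of every rank $k\geq d^2$.
\end{proposition}

\begin{proof}
Fix $(c_i)$ as in Lemma \ref{l:general}. We will choose a small $\eta\in(0,1)$, then a small $\eta'>0$, and then a large $N$, all independently of the element $g\in\Gamma$ below. Let $B_\nu:=\{g:\theta_\nu(g)\geq\eta\}$, so that $B=B(\eta)$. We describe $E(g)$ as a set of indices, in four parts. In the first three parts $\nu$ runs over $\cN$, and we rescale $g_\nu$ to a matrix $D$ of norm one having an entry equal to $1$. Call $(i,j)\in I^2$ \emph{degenerate} for $(g,\nu)$ if
\begin{equation*}
    |f_{i,g\nu}(Du_{j,\nu})|<\eta.
\end{equation*}

\emph{Part 1.} Among the degenerate pairs with $j\neq-i$, take a maximal family for which the sets $\{-i,j\}$ are disjoint. For small $\eta$, (G3) shows that this family has fewer than $d^2$ members. Put all indices occurring in it, and their negatives, into $E(g)$. This adds at most $4d^2$ indices. By maximality, every degenerate pair with $j\neq-i$ now has $i\in E(g)$ or $j\in E(g)$. For $g=e$ and small $\eta$ nothing is added, by (G2).

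\emph{Part 2.} Suppose that $g\notin B_\nu$, which excludes $g=e$. Let $u$ and $f$ be the column and the row of $D$ through an entry equal to $1$. They have norm one, and the non-zero entries of $D-u\otimes f$ are $2\times2$ minors of $D$, up to sign. So $\|D-u\otimes f\|<\eta$, and a degenerate pair satisfies
\begin{equation*}
    |f_{i,g\nu}(u)|\,|f(u_{j,\nu})|\leq C\eta,
\end{equation*}
with $C$ independent of $g$ and $\eta$. For small $\eta$, (G1) shows that each of the two factors is at most $\sqrt{C\eta}$ for fewer than $d$ indices. Put these at most $2d$ indices into $E(g)$.

We now fix $\eta$. By Parts 1 and 2, if $(s_i,g,s_j)$ is $\nu$-good, then $(i,j)$ is not degenerate for $(g,\nu)$.

\emph{Part 3.} Choose $o_\nu\in V_\nu$ which is annihilated by no $f_{i,\nu}$ and proportional to no $u_{i,\nu}$. Let $U_{i,\nu}$ be the set of non-zero multiples of vectors $u$ with $\|u-u_{i,\nu}\|\leq\eta'$. For small $\eta'$, the sets $U_{i,\nu}$ with $i\in I$ are disjoint by (G1), and they do not contain $o_\nu$. We also take $\eta'$ so small that $|f_{i,g\nu}(Du)|\geq\eta/2$ whenever $(i,j)$ is not degenerate and $\|u-u_{j,\nu}\|\leq\eta'$. For such $u$,
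\begin{equation*}
    \widehat s_{i,g\nu}Du=f_{i,g\nu}(Du)\,u_{i,g\nu}+o(1)\qquad(N\to\infty),
\end{equation*}
uniformly in $g$ and $u$. So for large $N$ we have $s_igU_{j,\nu}\subseteq U_{i,g\nu}$ whenever $(i,j)$ is not degenerate for $(g,\nu)$. Likewise $s_io_\nu\in U_{i,\nu}$, and in particular the $s_i$ are distinct.

Put into $E(g)$ the index $i$ with $go_\nu\in U_{i,g\nu}$, if there is one. There is none for $g=e$. The elements $s_i$ lie in $\bG$ and so act trivially on $\cN$. In the situation of (P1), we apply the inclusions above from right to left, and find $xo_\nu\in U_{i,x\nu}$, where $t_1=s_i$. This proves (P1).

\emph{Part 4.} For $g\in B\setminus\{e\}$, put into $E(g)$ all indices $i$ with $s_igs_i^{-1}\in B$. This ensures (P2). It remains to show that, for large $N$, there are fewer than $2d^2$ such indices.

Let $g$ and $g':=s_igs_i^{-1}$ lie in $B$, and let $\nu\in\cN$. From $s_ig=g's_i$ we get $\widehat s_{i,g\nu}\,g_\nu=\zeta\,g'_\nu\,\widehat s_{i,\nu}$ for a scalar $\zeta$. By Lemma \ref{l:tests}(i), the matrices $g_\nu$, $g'_\nu$ and their inverses are bounded independently of $g$ and $N$, and hence so is $\zeta$. Composing on the left with a fixed covector which takes the value $1$ at $u_{i,g\nu}$, we obtain
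\begin{equation}
\label{eq:eigen}
    f_{i,g\nu}\,g_\nu=\zeta_i\,f_{i,\nu}+o(1)
\end{equation}
for a scalar $\zeta_i$, uniformly in $g$.

Suppose that there are $2d^2$ such indices. Then $d^2$ of them have the same sign. If $g\nu\neq\nu$, then \eqref{eq:eigen} and (G4) give $g_\nu=o(1)$. This is impossible for large $N$, because $g_\nu^{-1}$ is bounded. So $g\nu=\nu$. Take $d_\nu+1$ of the indices, say $i_0,\dots,i_{d_\nu}$. By (G1), $f_{i_0,\nu}$ is a combination of the basis $f_{i_1,\nu},\dots,f_{i_{d_\nu},\nu}$ in which all coefficients are non-zero. Comparing coefficients in \eqref{eq:eigen} gives $\zeta_{i_l}=\zeta_{i_0}+o(1)$ for each $l$. Hence $g_\nu$ is within $o(1)$ of a scalar matrix.

This holds for every $\nu\in\cN$, and the scalars stay away from zero. So for large $N$, the element $g$ lies in $B(1/2)$. This set is finite and independent of $N$, so for large $N$ each $g_\nu$ is exactly scalar. The elements of $\Gamma$ which fix every $\nu\in\cN$ and act on each $V_\nu$ by a scalar form a normal subgroup contained in $B(1/2)$. It is finite, hence trivial, and so $g=e$. This contradiction completes the proof.
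\end{proof}

\section{Local limit theorems and the space-time boundary}
\label{s:main}

We can now put the pieces together.

\begin{theorem}
\label{t:main}
Let $\Gamma$ be an infinite finitely generated group which is either linear with no infinite solvable normal subgroup, or acylindrically hyperbolic. Then some admissible lazy symmetric finitely supported measure on $\Gamma$ satisfies a local limit theorem with exponent $3/2$.

If $\Gamma$ has no non-trivial finite normal subgroup and $L\geq2$, then every finite subset of $\Gamma\setminus\{e\}$ lies in a finite symmetric generating set $S$ such that all $L$-balanced measures on $S$ satisfy the conclusions of Theorem \ref{t:criterion}, and the symmetric ones also that of Proposition \ref{p:spectrum}.
\end{theorem}

\begin{proof}
Suppose first that $\Gamma$ has no non-trivial finite normal subgroup. By Proposition \ref{p:acyl}, or by Lemma \ref{l:reduction} and Proposition \ref{p:linear}, it has $(r,M)$-systems of arbitrarily large rank for some fixed $r$ and $M$. Enlarge the given finite set to a generating set $S_0$. By Theorem \ref{t:sparse}, $S_0$ lies in an $\eps$-sparse generating set, with $\eps$ as in Theorem \ref{t:criterion}. This proves the second assertion.

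In general, Theorem \ref{t:dgo}(i) or Lemma \ref{l:reduction} provides a quotient map $\phi\colon\Gamma\to\overline\Gamma$ with finite kernel $\Gamma_0$ such that the previous paragraph applies to $\overline\Gamma$. Let $\overline\mu$ be the resulting lazy simple random walk, and put $\mu:=(\overline\mu\circ\phi)/|\Gamma_0|$. This measure is admissible, lazy, symmetric and finitely supported. Since $\mu^{*n}=(\overline\mu^{*n}\circ\phi)/|\Gamma_0|$ for $n\geq1$, it satisfies \eqref{eq:llt} with $\alpha=3/2$.
\end{proof}

\begin{example}
\label{ex:two}
The product of two non-abelian free groups of finite rank is linear and has no non-trivial solvable normal subgroup. The product of their standard lazy walks has exponent $3$, while Theorem \ref{t:main} gives a lazy simple random walk with exponent $3/2$. For an irreducible example, take a cocompact lattice in $\operatorname{PGL}_3(\F_p(\!(T)\!))$ which acts simply transitively on the vertices of the building \cite{CMSZ93}. The lazy nearest neighbor walk has exponent $4$ by \cite{CW04}, and again another generating set gives $3/2$. Dependence of the exponent on the measure was first found by Cartwright \cite{Car89}, on free products of abelian groups.
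\end{example}

We conclude with the application. As in \cite{DGP26}, let $\ST$ be the set of pairs $(x,m)$ with $P^m(e,x)>0$. The space-time Martin boundary $\partial_{\ST}\Gamma$ consists of the pointwise limits of the functions
\begin{equation*}
    (x,m)\longmapsto K_{\ST}\big((x,m),(y,n)\big):=\frac{P^{n-m}(x,y)}{P^n(e,y)}
\end{equation*}
as $(y,n)$ leaves every finite subset of $\ST$. These limits are harmonic for the space-time chain. Such a function is \emph{minimal} if every non-negative harmonic function below it is proportional to it. Under SRLP, the \emph{ratio-limit radical} $R_\mu$ is the set of $y\in\Gamma$ with $H(\cdot,y)=H(\cdot,e)$.

\begin{corollary}
\label{c:spacetime}
Let $\Gamma$, $S$ and $L$ be as in the second part of Theorem \ref{t:main}, and let $\mu$ be $L$-balanced on $S$. Then $(\Gamma,\mu)$ has SRLP and $R_\mu=\{e\}$. For each $y\in\Gamma$, the sequence $(y,n)$ converges to the point
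\begin{equation*}
    h_y(x,m)=\rho^{-m}\,\frac{\beta(x^{-1}y)}{\beta(y)}
\end{equation*}
of $\partial_{\ST}\Gamma$. These points are distinct, and none of them is minimal.
\end{corollary}

\begin{proof}
SRLP and the formula for $h_y$ follow from \eqref{eq:llt}, with $H(x,y)=\beta(x^{-1}y)/\beta(y)$. Suppose that $H(\cdot,y)=H(\cdot,z)$. Evaluating at $y$ and at $z$ gives $\beta(e)^2=\beta(y^{-1}z)\beta(z^{-1}y)$. Since $\beta$ has a strict maximum at $e$, we get $y=z$. So $R_\mu$ is trivial and the points $h_y$ are distinct. Finally, passing to the limit in $P^{n+1}(x,y)=\sum_zP^n(x,z)P(z,y)$ gives
\begin{equation*}
    \rho\,\beta(y)\,h_y=\sum_{z\in\Gamma}P(z,y)\,\beta(z)\,h_z.
\end{equation*}
Thus $h_y$ dominates a positive multiple of $h_z$ for some $z\neq y$. These two functions are distinct and equal $1$ at $(e,0)$, so they are not proportional.
\end{proof}

In particular, the hypotheses of \cite[Theorem 3.6]{DGP26} hold for the symmetric walks in Corollary \ref{c:spacetime}, and their reduced and full ratio-limit compactifications coincide.

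\end{document}
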